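\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\lip}{\mathsf{lip}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Optimal bounds for induced paths in graphs\\ excluding a topological minor or a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017, Esperet, Lemoine and Maffray showed that the order of the induced path forced by a path of order $n$ in a planar graph lies between $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$. We prove that the upper bound is tight. More generally, we determine this quantity up to a constant factor in every proper class closed under topological minors: it is always $n^{1/k}$, $(\log n)^{1/k}$ or $(\log n/\log\log n)^{1/k}$ for an integer $k$. The same holds for every forbidden ordered pattern that forces induced paths of at least polylogarithmic order. For all other patterns we show that the quantity is either bounded or $\Omega(\log\log n)$, an exponential improvement on the previous bound.

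\vskip5pt\noindent{\bf Keywords:} long induced paths, planar graphs, topological minors, ordered patterns.
\end{abstract}

\section{Introduction}

A recurring theme of Ramsey theory is that a large substructure of a sparse graph can be traded for a smaller one that is induced. For paths, the basic result of this kind dates from 1982.

\begin{theorem}[\cite{GRS}]
For every $s$ there is an unbounded function $h_s$ such that every graph with a path of order $n$ and no $K_{s,s}$ subgraph has an induced path of order at least $h_s(n)$.
\end{theorem}

The exchange rate depends on the graphs considered. For a class $\C$, let $f_\C(n)$ be the largest integer such that every graph of $\C$ with a path of order $n$ has an induced path of order at least $f_\C(n)$.

\begin{question}[\cite{DER1}, see also {\cite[Problem 6.1]{NO}}]\label{q:class}
Given a class $\C$, how fast does $f_\C$ grow?
\end{question}

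For the largest sparse classes, the answer is known up to lower-order factors. Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} proved the lower bound $\Omega(\log\log n)$ for graphs of bounded degeneracy. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} obtained $\Omega(\log\log n/\log\log\log n)$ for graphs with no $K_{s,s}$ subgraph. Building on \cite{DR}, Cou\"etoux, Defrain and Raymond \cite{CDR} gave the upper bound $O(\log\log n\cdot\log\log\log n)$ already for $2$-degenerate graphs.

For the classes of structural graph theory, the known bounds are much further apart. Esperet, Lemoine and Maffray \cite{ELM} proved that $f_\C(n)$ is $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$ for planar graphs. They also obtained $\Theta(\log n)$ for treewidth $2$, and the upper bound $O((\log n)^{1/j})$ for chordal graphs of clique number $2j+1$. Hilaire and Raymond \cite{HR} showed that excluding $K_h$ as a topological minor gives a polylogarithmic lower bound, which Duron, Esperet and Raymond \cite{DER2} improved to $(\log n)^{\Omega(1/(h\log^2h))}$. For pathwidth at most $k$, the answer is $\Theta(n^{1/k})$ \cite{HR,HIM}.

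A finer version of the problem takes into account the order of the vertices along the path. An ordered graph $H$ is a \emph{pattern} of a path $P$ of $G$ if it is an ordered subgraph of $G[V(P)]-E(P)$, ordered along $P$. Let $g_H(n)$ be the largest integer such that every graph with a path of order $n$ avoiding the pattern $H$ has an induced path of order at least $g_H(n)$.

\begin{question}[\cite{DER1}]\label{q:pattern}
Given an ordered graph $H$, how fast does $g_H$ grow?
\end{question}

The \emph{ordered half-graph} $H_s$ has vertices $a_1<b_1<\dots<a_s<b_s$ and edges $a_ib_j$ for $i\le j$. The following is known.

\begin{theorem}[\cite{DER1,DER2}]\label{th:der}
Let $H$ be an ordered graph with at least one edge.
\begin{enumerate}[label=(\roman*)]
\item Either $g_H(n)=(\log n)^{\Omega(1)}$ or $g_H(n)=O((\log\log n)^2)$.
\item If $H$ is an ordered subgraph of some $H_s$, then $g_H(n)=\Omega((\log\log\log n)^{1/3})$. Otherwise $g_H$ is bounded.
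\end{enumerate}
\end{theorem}

The polylogarithmic case of (i) is characterized in \cite{DER2} in terms of certain ordered star forests, called constellations.

Our main result answers Question~\ref{q:class} for every class closed under topological minors, and in particular for every minor-closed class.

\begin{theorem}\label{th:main}
Let $\C$ be a class closed under topological minors that contains all paths but not all graphs. There is an integer $k\ge1$ such that $f_\C(n)$ is
\begin{equation}\label{eq:forms}
\Theta\big(n^{1/k}\big),\qquad \Theta\big((\log n)^{1/k}\big),\qquad\text{or}\qquad \Theta\Big(\Big(\frac{\log n}{\log\log n}\Big)^{1/k}\Big).
\end{equation}
\end{theorem}

Which rate applies depends only on which members of two explicit families of graphs belong to $\C$ (Theorem~\ref{th:ideal}). For the standard classes we get the following values.

\begin{theorem}\label{th:values}
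The function $f_\C(n)$ is
\begin{enumerate}[label=(\alph*)]
\item $\Theta(\log n/\log\log n)$ for planar graphs, for graphs of Euler genus at most $g$, and for $K_{3,m}$-minor-free graphs with $m\ge3$;
\item $\Theta((\log n)^{2/(h-2)})$ for $K_h$-minor-free graphs with $h\ge4$ even, and \\ $\Theta((\log n/\log\log n)^{2/(h-3)})$ for $K_h$-minor-free graphs with $h\ge5$ odd;
\item $\Theta((\log n)^{1/\lfloor h/2\rfloor})$ for graphs with no subdivision of $K_h$, with $h\ge5$;
\item $\Theta(\sqrt{\log n})$ for graphs with no immersion of $K_h$, with $h\ge5$.
\end{enumerate}
\end{theorem}

The upper bounds in (a), and in (b) for even $h$, are those of \cite{ELM}. By (b) and the result on pathwidth, all the rates in \eqref{eq:forms} occur. For Question~\ref{q:pattern} we prove the following.

\begin{theorem}\label{th:pattern}
For every ordered graph $H$ with at least one edge, one of the following holds:
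\begin{enumerate}[label=(\roman*)]
\item $g_H(n)$ has one of the forms \eqref{eq:forms}, for some integer $k\ge1$;
\item $g_H(n)$ is $\Omega(\log\log n)$ and $O((\log\log n)^2)$;
\item $g_H$ is bounded.
\end{enumerate}
\end{theorem}

The upper bound in (ii) comes from Theorem~\ref{th:der}. The lower bound comes from the next result, which shows that no pattern has triply logarithmic behavior.

\begin{theorem}\label{th:half}
If a graph has a path of order $n\ge4$ avoiding the pattern $H_s$, then it has an induced path of order at least $\frac{\log\log n}{8\log(2s+1)}$.
\end{theorem}

As $H_{2s-1}$ contains $K_{s,s}$, this extends the bounds of \cite{NO,HMST} to graphs that may contain large bicliques. For $s\ge5$ it is optimal up to a factor $O(\log\log\log n)$, by \cite{CDR}.

\paragraph{Our techniques.}
We build extremal graphs with three operations, and then show that the graphs so obtained are unavoidable.
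\begin{enumerate}
\item The operations add a chord over a graph, add a pair of \emph{hubs} whose neighbors are spread along the Hamiltonian path, or substitute one graph into another. They yield two families, \emph{chains} and \emph{towers}, with short induced paths. Towers are sparse versions of the chordal graphs of \cite{ELM}. As in \cite{DR,CDR}, induced paths are blocked by edges called \emph{ribs}.
\item For each operation, we bound how many more vertices are needed to force its result in a graph whose induced paths have order at most $t$. Substitution multiplies the numbers of vertices, and a chord costs a factor $t$. Hubs are found with a greedy path that jumps into a gap of a neighborhood, as in \cite{DER2}. We grow such a path from both ends at once, so that \emph{two} hubs cost a single factor $O(t)$ in the exponent.
\item These bounds interlock with the sizes of the constructions. A graph that is much larger than the towers of height $k$, with induced paths of the same order, contains a prescribed tower of height $k+1$. So the growth rate in a class is set by the first tower, or chain, that it misses.
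\end{enumerate}
For Theorem~\ref{th:half} we follow the two-step scheme of \cite{NO}, which first extracts a path with few backward edges. In the absence of degeneracy, we obtain this path by a selection in the style of Erd\H{o}s and Rado \cite{ER}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:construction} describes chains and towers, whose induced paths are bounded in Section~\ref{sec:paths}. Section~\ref{sec:size} shows that they are unavoidable, and Section~\ref{sec:half} deals with half-graphs. The remaining theorems are derived in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Logarithms are in base $2$. The \emph{order} of a path is its number of vertices, and $\lip(G)$ is the maximum order of an induced path of $G$. An \emph{immersion} of $K_h$ consists of $h$ vertices joined pairwise by edge-disjoint paths.

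\paragraph{Traced graphs.}
A \emph{traced graph} is a graph with a linear order on its vertices in which consecutive vertices are adjacent. The resulting Hamiltonian path is the \emph{spine}, and the other edges are \emph{chords}. When convenient we name the vertices $1,\dots,n$. An \emph{interval} is a non-empty set of consecutive vertices. We write $I<J$ if all vertices of $I$ precede all vertices of $J$. The \emph{hull} of a family of intervals is the smallest interval containing them.

For $t\ge2$, a traced graph is \emph{$t$-bounded} if its increasing induced paths have order at most $t$. This property passes to intervals. In a $t$-bounded graph, any two vertices $u<v$ are joined by an increasing path of order at most $t$, because a shortest increasing path is induced.

\paragraph{Ideals.}
A traced graph $F$ \emph{embeds} in a traced graph $G$ if some increasing injection $V(F)\to V(G)$ maps chords to chords. In that case $G$ contains a subdivision of $F$, and every pattern of $F$ is a pattern of $G$. An \emph{ideal} is a class $\PP$ of traced graphs that contains all chordless ones, and contains every traced graph that embeds in one of its members. We set
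\[
f_\PP(n)=\min\{\lip(G): G\in\PP,\ |V(G)|\ge n\}.
\]
If $\C$ is closed under topological minors and contains all paths, then the traced graphs whose underlying graph is in $\C$ form an ideal, and $f_\PP=f_\C$. If $H$ has an edge, then the traced graphs whose spine avoids $H$ form an ideal, and $f_\PP=g_H$. In both cases this is seen by restricting a graph to the vertex set of its long path.

\paragraph{Approaches.}
Let $I$ be an interval of a traced graph that does not contain the first vertex. The \emph{left approach} $L(I)$ is the following path. Start at the first vertex. As long as the current vertex has no neighbor in $I$, move to its largest neighbor that precedes $I$. The vertex where we stop is the \emph{tip} of $L(I)$. If $I$ does not contain the last vertex, its \emph{right approach} $R(I)$ is defined symmetrically, starting from the last vertex.

\begin{lemma}\label{lem:approach}
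The path $L(I)$ is increasing and induced, and its tip precedes $I$. If $I'\subseteq I$ is an interval, then $L(I)$ is a prefix of $L(I')$. It is a proper prefix if the tip of $L(I)$ has no neighbor in $I'$. The symmetric statements hold for $R(I)$.
\end{lemma}

\begin{proof}
If $u$ precedes $I$ and has no neighbor in $I$, then $u+1$ also precedes $I$. So every step goes forward and the process stops before $I$. The path is induced because we always move to the largest available neighbor.

A vertex of $L(I)$ other than the tip has no neighbor in $I$. Hence it has none in $I'$, and its neighbors preceding $I'$ are exactly those preceding $I$. So the two processes agree up to the tip of $L(I)$. The process for $I'$ goes on if this tip has no neighbor in $I'$.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Frames}

\begin{definition}
A \emph{frame} is a traced graph with a distinguished non-empty set of vertices, called \emph{slots}, none of which is incident to a chord. Its \emph{ends} are its first and last vertices. It is \emph{closed} if its ends are joined by a chord.
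\end{definition}

Let $S_d$ be the chordless frame on $d$ vertices, all of which are slots. In the three operations below, existing chords are kept and the spine is rerouted through the new vertices.
\begin{itemize}
\item The frame $\cl F$ is obtained from $F$ by adding a new first vertex, a new last vertex, and a chord between them. Its slots are those of $F$.
\item The frame $\widehat F$ is obtained as follows. For each slot $s$, insert a vertex $a_s$ just before $s$ and a vertex $b_s$ just after $s$. Then add a new first vertex $x$ adjacent to every $a_s$, and a new last vertex $y$ adjacent to every $b_s$. We call $x,y$ a \emph{pair of hubs}, and the new chords \emph{ribs}. The slots are those of $F$.
\item If $F'$ is closed, the frame $F[F']$ is obtained by replacing every slot of $F$ with a new slot, followed by a copy of $F'$, followed by another new slot. Its slots are the new ones and those of the copies.
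\end{itemize}
If $F$ is closed, then so is $F[F']$. For closed $F$ we set $F^1=F$ and $F^{d+1}=F[F^d]$.

\subsection{Chains and towers}

\begin{definition}
For $d\ge2$ and $k\ge1$, the \emph{chain} $A_k(d)$ and the \emph{tower} $T_k(d)$ are defined by
\begin{align*}
A_1(d)&=S_d, & A_{k+1}(d)&=S_d\big[\cl{A_k(d)}\big],\\
T_1(d)&=S_d,\qquad T_2(d)=\cl{S_2}^{d}, & T_{k+2}(d)&=\big\langle\widehat{T_k(d)}\big\rangle^{d}.
\end{align*}
\end{definition}

Let $\varphi_{2j}(t)=t^j$ and $\varphi_{2j+1}(t)=t^j\log t$ for $j\ge0$, so that $\varphi_{k+2}(t)=t\,\varphi_k(t)$. The number of slots of $F[F']$ is at least the product of those of $F$ and $F'$. Induction on $k$ gives the following.

\begin{observation}\label{obs:size}
The chain $A_k(d)$ has at least $d^k$ slots, and the tower $T_k(d)$ has at least $2^{\varphi_k(d)}$ slots.
\end{observation}

\subsection{Minors and subdivisions}

This subsection serves to locate the classes of Theorem~\ref{th:values}. We start with what towers exclude.

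\begin{lemma}\label{lem:tw}
The tower $T_k(d)$ has treewidth at most $k$, and $T_3(d)$ is planar.
\end{lemma}

\begin{proof}
Replacing a slot with a path, subdividing an edge, and gluing two graphs along an edge all preserve planarity. They also preserve having treewidth at most $k$, for $k\ge1$. Now $F[F']$ is obtained from $F$ by replacing each slot with a path of order $4$, and gluing a copy of $F'$ along the middle edge of each such path. So it is enough to consider the frames $\cl{S_2}$ and $\cl{\widehat F}$ with $F=T_k(d)$.

The first is a $4$-cycle. The second is a subdivision of $\widehat F+xy$, where $x,y$ are the new hubs, so its treewidth is at most $k+2$ by induction. For $F=S_d$, the graph $\widehat F+xy$ is contained in the join of a path and an edge, which is planar.
\end{proof}

\begin{lemma}\label{lem:nosub}
If $j\ge2$ and $h\ge\max(5,2j)$, then $T_{2j}(d)$ contains no subdivision of $K_h$. Moreover, $T_4(d)$ contains no immersion of $K_5$.
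\end{lemma}

\begin{proof}
Every pair of hubs $x<y$ of $T_{2j}(d)$ is a copy of the pair created when forming $\widehat{T_{2i}(d)}$, for some $1\le i<j$. Call $i$ its \emph{layer} and $[x,y]$ its \emph{span}. The following properties hold throughout the construction.
\begin{enumerate}[label=(\arabic*)]
\item A vertex that is not a hub is incident to at most one chord.
\item Any two spans are disjoint or nested.
\item A chord with exactly one end in a span of layer $i$ has its other end at a hub of a higher layer. For a given span, at most one pair of each higher layer occurs in this way.
\end{enumerate}
Properties (1) and (2) are immediate. For (3), the chord added in $\cl F$ avoids all spans, and the chords added in $\widehat F$ are incident to the single new pair. In $F[F']$ no chord leaves a copy of $F'$, and each copy lies inside or outside each span of $F$.

Suppose there is a subdivision of $K_h$. By (1) its branch vertices are hubs. Suppose that two of them, $z$ and $z'$, lie in different pairs of the same layer $i$. By (2) we may assume that $z$ is outside the span of $z'$. By (3), every $z$--$z'$ path uses one of the two spine edges leaving this span, or one of at most $2(j-1-i)$ hubs of higher layers. So there are at most $2j-2<h-1$ internally disjoint $z$--$z'$ paths, a contradiction. Hence each layer has at most two branch vertices, and $h\le2j-2$, again a contradiction.

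In $T_4(d)$ there is only one layer, so hubs from different pairs are separated by two edges. An immersion of $K_5$ would require five hubs joined pairwise by four edge-disjoint paths.
\end{proof}

We turn to frames that contain the excluded structures. Let $U_1(d)=\widehat{S_d}\big[\cl{\widehat{S_d}}\big]$ and $U_{j+1}(d)=\widehat{U_j(d)}$.

\begin{lemma}\label{lem:contains}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $F=S_m[\cl{S_1}]$, the frame $\widehat F$ has a $K_{3,m}$ minor.
\item The tower $T_k(2)$ has a $K_{k+1}$ minor.
\item For $d>\binom{2j}{2}$, the frame $U_j(d)$ contains a subdivision of $K_{2j+1}$.
\item For $F=S_h[\cl{\widehat{S_h}}]$, the frame $\widehat F$ contains an immersion of $K_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the $m$ sets $\{a_s,s,b_s\}$, where $s$ is the slot of a copy of $\cl{S_1}$. Deleting them and the two hubs leaves a connected graph, thanks to the chords of the copies. This graph and the two hubs are adjacent to each of the $m$ sets.

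(b) We show by induction that there is such a minor with a slot in every branch set. This is clear for $k=1$. For $k\ge2$ we have $T_k(2)=E[E]$, where $E=\cl{S_2}$ or $E=\cl{\widehat{T_{k-2}(2)}}$. Fix one substituted copy of $E$. Let $p<q$ be its ends, and let $s^-$ and $s^+$ be the slots just before and after it.

If $k=2$, take $\{s^-,p\}$, $\{q,s^+\}$, and the set of the two slots of the copy. If $k\ge3$, let $x<y$ be the hubs next to $p$ and $q$. Inside the copy, take the $k-1$ branch sets given by induction, with each slot $s$ replaced by $\{a_s,s,b_s\}$. Each of them is adjacent to $x$ and to $y$. Add the sets $\{s^-,p,x\}$ and $\{y,q,s^+\}$, which are adjacent through $pq$.

(c) Let $x,y$ be the hubs of the outer $\widehat{S_d}$ in $U_1(d)$, and let $Z$ be the set of the $2j-2$ hubs added later. For each slot $s$ of this outer $\widehat{S_d}$, consider the interval $[a_s,b_s]$ of $U_j(d)$. These $d$ intervals are pairwise disjoint and avoid $Z\cup\{x,y\}$. Each contains a neighbor of every vertex of $Z\cup\{x,y\}$. Use $\binom{2j}{2}$ of them to join these $2j$ vertices pairwise.

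In one further interval $[a_s,b_s]$, let $p<q$ be the hubs of the inner copy of $\widehat{S_d}$. The slots $r$ of this copy give $d\ge2j-1$ disjoint intervals $[a_r,b_r]$, each containing a neighbor of every vertex of $Z\cup\{p,q\}$. Use $2j-2$ of them to join $p$ to the vertices of $Z$. Use one more to go from $p$ to $q$, and continue along the spine to $b_s$ and then to $y$. Finally, go from $p$ backwards along the spine to $a_s$ and then to $x$.

(d) Let $x$ be the first vertex of $\widehat F$, and let $p_i$ be the first hub of the $i$-th copy of $\widehat{S_h}$. Each of the $h$ slots of this copy yields a path with three edges from $p_i$ to $x$, through the two vertices inserted just before that slot. These $h^2$ paths are edge-disjoint. Concatenating them in pairs joins $p_1,\dots,p_h$ pairwise.
\end{proof}

\section{Properties of induced paths}\label{sec:paths}

In this section we show that chains and towers have no long induced paths. For a frame $F$, let $\sigma(F)$ be the maximum order of an induced path containing no slot, or $0$ if there is none. For a closed frame $F$, let $\rho(F)$ be the maximum order of an induced path that starts at an end.

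\begin{lemma}\label{lem:stretch}
Let $F^*$ be obtained from a frame $F$ by replacing each slot with a subpath of the spine of order at most $4$. Then $\lip(F^*)\le12\lip(F)$. If $F$ is closed, then $\rho(F^*)\le12\rho(F)$.
\end{lemma}

\begin{proof}
Let $Q$ be an induced path of $F^*$. From each end of $Q$, delete the longest subpath that stays inside one replacement path. This removes at most $8$ vertices. A replacement path can only be entered and left at its ends, so the rest of $Q$ contains each of them entirely or not at all. Contracting them gives an induced path of $F$, possibly empty. Thus $Q$ has order at most $4\lip(F)+8$. If $F$ is closed and $Q$ starts at an end of $F$, then so does the contracted path, and $Q$ has order at most $4\rho(F)+8$.
\end{proof}

\begin{lemma}\label{lem:subst}
If $F'$ is closed, then
\[
\lip(F[F'])\le\max\{\lip(F'),\ 12\lip(F)+2\rho(F')\}\quad\text{and}\quad\sigma(F[F'])\le\max\{\sigma(F),\sigma(F')\}.
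\]
If $F$ is also closed, then $\rho(F[F'])\le12\rho(F)+\rho(F')$.
\end{lemma}

\begin{proof}
Let $Q$ be an induced path that is not contained in a copy of $F'$. Distinct copies are non-adjacent, so $Q$ has vertices outside all the copies. Let $Q_0$ be the subpath between the first and the last of these vertices. Each of the at most two remaining parts of $Q$ lies in one copy and starts at an end of that copy. So it has order at most $\rho(F')$.

Whenever $Q_0$ visits a copy, it enters at one end and leaves at the other. These ends are adjacent, so $Q_0$ uses no other vertex of the copy. Hence $Q_0$ is an induced path of the graph obtained from $F$ by replacing each slot with a path of order $4$, and Lemma~\ref{lem:stretch} gives the first bound. If $F$ is closed and $Q$ starts at an end of $F[F']$, then so does $Q_0$, and there is at most one remaining part. This gives the bound on $\rho$.

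Finally, deleting the slots of $F[F']$ leaves the disjoint union of $F$ without its slots and of copies of $F'$ without their slots. This gives the bound on $\sigma$.
\end{proof}

By induction on $d$, every closed frame $E$ therefore satisfies
\begin{equation}\label{eq:power}
\sigma(E^d)\le\sigma(E),\qquad\rho(E^d)\le12d\,\rho(E),\qquad\lip(E^d)\le12\lip(E)+24d\,\rho(E).
\end{equation}
The purpose of the ribs is to make $\rho(E)$ much smaller than $\lip(E)$.

\begin{lemma}\label{lem:ribs}
For $E=\cl{\widehat F}$ we have
\[
\lip(E)\le60\lip(F)+4,\qquad\sigma(E)\le5\sigma(F)+14,\qquad\rho(E)\le4\sigma(E)+3.
\]
\end{lemma}

\begin{proof}
Let $X$ consist of the two ends of $E$ and the two new hubs. Deleting $X$ from a path leaves at most five subpaths. The graph $E-X$ is obtained from $F$ by replacing each slot $s$ with $a_ssb_s$, so Lemma~\ref{lem:stretch} gives the first bound. A path of $E-X$ with no slot can contain a vertex $a_s$ or $b_s$ only as an endpoint. If it is induced, its order is thus at most $\sigma(F)+2$. This gives the second bound.

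Let $Q$ be an induced path starting at an end of $E$. If $Q$ contains a slot, then it contains one of the two new hubs, say the first one $x$. For every slot $s$ that is an internal vertex of $Q$, the vertex $a_s$ lies on $Q$ and is adjacent to $x$. As $Q$ is induced, there are at most two such slots. So $Q$ contains at most three slots in total, and the third bound follows.
\end{proof}

\begin{proposition}\label{prop:lip}
For every $k$ there is a constant $c_k$ such that $\lip(A_k(d))\le c_kd$ and $\lip(T_k(d))\le c_kd$ for all $d\ge2$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Deleting the two ends shows that $\rho(\cl F)\le\lip(\cl F)\le3\lip(F)+2$. Lemma~\ref{lem:subst} then gives $\lip(A_{k+1}(d))\le12d+6\lip(A_k(d))+4$.

For towers, we prove in addition that $\sigma(T_k(d))$ is bounded by a function of $k$ alone. For $k=2$, both claims follow from \eqref{eq:power}. Suppose they hold for $k$, and let $E=\cl{\widehat{T_k(d)}}$. By Lemma~\ref{lem:ribs}, $\lip(E)=O_k(d)$, while $\sigma(E)$ and $\rho(E)$ are $O_k(1)$. By \eqref{eq:power}, both claims hold for $T_{k+2}(d)=E^d$.
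\end{proof}

\section{Size of the graphs avoiding a frame}\label{sec:size}

We now show that a given frame embeds in every large $t$-bounded traced graph. For the induction, we reserve a whole interval for each slot.

\begin{definition}
Let $G$ be a traced graph with a family of pairwise disjoint intervals, called \emph{cells}. A \emph{model} of a frame $F$ assigns an interval $M(u)$ of $G$ to each vertex $u$ of $F$, so that:
\begin{itemize}
\item $M(u)<M(v)$ whenever $u<v$;
\item $M(u)$ is a cell if $u$ is a slot, and a single vertex otherwise;
\item $M(u)$ and $M(v)$ are adjacent whenever $uv$ is a chord.
\end{itemize}
Let $\mu_F(t)$ be the least $m$ such that every $t$-bounded traced graph with any family of $m$ cells has a model of $F$, or $\infty$ if there is none. Let $\nu_F(t)=\log(\mu_F(t)+2)$.
\end{definition}

We often omit $t$ from the notation. Given $\mu_F$ cells, we can find a model inside their hull, by restricting $G$ to this hull. Clearly $\mu_{S_d}=d$. Taking all single vertices as cells gives the following.

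\begin{observation}\label{obs:embed}
If a frame $F$ does not embed in a $t$-bounded traced graph $G$, then $\log|V(G)|<\nu_F(t)$.
\end{observation}

The next lemma is the key step.

\begin{lemma}\label{lem:hubs}
Let $q\ge2$, and let $G$ be a $t$-bounded traced graph with $q^{2t}+2$ cells. There are vertices $x,y$ and intervals $I_1,\dots,I_q$ with $x<I_1<\dots<I_q<y$, such that each $I_p$ contains a cell, a neighbor of $x$ and a neighbor of $y$.
\end{lemma}

\begin{proof}
Discard the first and the last cell, and let $K_0$ be the hull of the others. It contains neither the first nor the last vertex of $G$. For an interval $K\subseteq K_0$, let $\Phi(K)$ be the sum of the orders of $L(K)$ and $R(K)$. By Lemma~\ref{lem:approach} we have $2\le\Phi(K)\le2t$.

Suppose that $K_i\subseteq K_0$ is the hull of $q^{2t-i}$ consecutive cells and that $\Phi(K_i)\ge i+2$. This holds for $i=0$, and it implies $i\le2t-2$. Split these cells into $q$ equal groups of consecutive cells, with hulls $I_1<\dots<I_q$. Let $x$ and $y$ be the tips of $L(K_i)$ and $R(K_i)$, so that $x<K_i<y$.

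If every $I_p$ contains a neighbor of $x$ and a neighbor of $y$, we are done. Otherwise, let $K_{i+1}$ be an interval $I_p$ that does not. By Lemma~\ref{lem:approach}, neither approach gets shorter when passing from $K_i$ to $K_{i+1}$, and at least one gets longer. So $\Phi(K_{i+1})\ge i+3$ and we can repeat. As $\Phi$ is bounded, the process stops.
\end{proof}

\begin{lemma}\label{lem:rules}
For all frames $F$ and $F'$ with $F'$ closed,
\[
\nu_{F[F']}\le\nu_F+\nu_{F'},\qquad\nu_{\cl F}\le\nu_F+\log t,\qquad\nu_{\widehat F}\le4t\,\nu_F.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand sides are finite. It is enough to prove
\[
\mu_{F[F']}\le\mu_F(\mu_{F'}+2),\qquad\mu_{\cl F}\le t(\mu_F+1),\qquad\mu_{\widehat F}\le(3\mu_F)^{2t}+2.
\]
Indeed, these imply the statement, using $t\ge2$ for the second bound and $3\mu_F+4\le(\mu_F+2)^2$ for the third.

For the first bound, split the cells into $\mu_F$ groups of $\mu_{F'}+2$ consecutive cells. Find a model of $F$, using the hulls of the groups as cells. In each group assigned to a slot, use the first and the last cell for the two new slots. Find a model of $F'$ inside the hull of the other $\mu_{F'}$ cells.

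For the second bound, take an increasing path of order at most $t$ from the first to the last vertex of the hull of the cells. It meets at most $t$ cells. Each of the other cells, of which there are at least $t\mu_F$, lies strictly between two consecutive vertices of the path. So some edge has at least $\mu_F$ cells strictly between its ends. This edge and a model of $F$ in the hull of these cells form a model of $\cl F$.

For the third bound, apply Lemma~\ref{lem:hubs} with $q=3\mu_F$. For $1\le i\le\mu_F$, choose a neighbor $u_i$ of $x$ in $I_{3i-2}$, a cell $J_i$ contained in $I_{3i-1}$, and a neighbor $v_i$ of $y$ in $I_{3i}$. Use the intervals $[u_i,v_i]$ as cells, and find a model of $F$ inside their hull. Whenever a slot $s$ is assigned $[u_i,v_i]$, assign $u_i$, $J_i$ and $v_i$ to $a_s$, $s$ and $b_s$ instead. Together with $x$ and $y$, this is a model of $\widehat F$.
\end{proof}

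\begin{proposition}\label{prop:nu}
For fixed $k\ge0$ and $d\ge2$,
\[
\nu_{A_{k+1}(d)}(t)\le k\log t+O(1)\qquad\text{and}\qquad\nu_{T_{k+1}(d)}(t)=O(\varphi_k(t)).
\]
\end{proposition}

\begin{proof}
We have $\nu_{S_d}=\log(d+2)$, which settles $k=0$. For $k\ge1$, Lemma~\ref{lem:rules} gives
\begin{align*}
\nu_{A_{k+1}(d)}&\le\log(d+2)+\nu_{A_k(d)}+\log t,\\
\nu_{T_2(d)}&\le d(2+\log t),\\
\nu_{T_{k+2}(d)}&\le d\big(4t\,\nu_{T_k(d)}+\log t\big).
\end{align*}
The result follows by induction.
\end{proof}

\section{Size of the graphs avoiding a half-graph}\label{sec:half}

We first extract a path in which every vertex has its earlier neighbors in few places.

\begin{lemma}\label{lem:select}
Let $m,s\ge1$ and $B=(mt)^s+2$. Let $G$ be a $t$-bounded traced graph on at least $B^{m+1}$ vertices that avoids $H_s$. Then $G$ has an increasing path $W$, split into $m$ non-empty subpaths called \emph{segments}, such that every vertex of $W$ has smaller neighbors in at most $2s$ segments.
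\end{lemma}

\begin{proof}
We construct intervals $I_0\supset\dots\supset I_m$ with $|I_i|=B^{m+1-i}$, whose first vertices satisfy $z_0<\dots<z_m$. We also construct increasing paths $W_i$ from $z_0$ to $z_i$, of order at most $1+i(t-1)$. Start with any interval $I_0$ of the right size, and with $W_0=z_0$.

Given $I_i$ and $W_i$ with $i<m$, cut $I_i$ into $B$ intervals of equal size and discard the first. For each non-empty set $X\subseteq V(W_i)$ of size at most $s$, mark the first remaining interval that contains a common neighbor of $X$, if there is one. At most $(mt)^s=B-2$ intervals are marked, so we can take an unmarked remaining interval as $I_{i+1}$. Extend $W_i$ to $W_{i+1}$ by an increasing path of order at most $t$ from $z_i$ to $z_{i+1}$. The discarded interval contains $z_i$ and $z_i+1$, so the following holds.
\begin{quote}
$(*)$ If a non-empty set $X\subseteq V(W_i)$ of size at most $s$ has a common neighbor in $I_{i+1}$, then it has a common neighbor $b$ with $z_i+1<b<z_{i+1}$.
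\end{quote}

Let $W=W_m-z_0$. For $1\le i\le m$, its $i$-th segment consists of its vertices $u$ with $z_{i-1}<u\le z_i$. Suppose that a vertex $v$ of $W$ has smaller neighbors in $2s+1$ segments. Keeping every other one, we get neighbors $a_1<\dots<a_{s+1}<v$ in segments $i_1,\dots,i_{s+1}$ with $i_{p+1}\ge i_p+2$.

Fix $p\le s$. We have $z_{i_p+1}<a_{p+1}<v\le z_m$, so $v\in I_{i_p+1}$. The set $\{a_1,\dots,a_p\}$ is contained in $V(W_{i_p})$ and has $v$ as a common neighbor. By $(*)$ it has a common neighbor $b_p$ with
\[
a_p+1\le z_{i_p}+1<b_p<z_{i_p+1}<a_{p+1}.
\]
The edges $a_rb_p$ for $r\le p\le s$ are therefore chords, and they form the pattern $H_s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
Let $G$ be the traced graph induced by the given path, and let $t\ge2$ be the maximum order of an increasing induced path of $G$. Let $q=2s+1$, $m=q^t+1$ and $B=(mt)^s+2$.

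Suppose that $n\ge B^{m+1}$. Take $W$ as in Lemma~\ref{lem:select}, and work in the traced graph $G[V(W)]$, which is $t$-bounded. Let $K_0$ be the union of the first $q^t$ segments. Given a union $K_i$ of $q^{t-i}$ consecutive segments with $i<t$, split it into $q$ intervals of $q^{t-i-1}$ segments each. The tip of $R(K_i)$ comes after $K_i$ and has smaller neighbors in at most $q-1$ segments. So it has no neighbor in one of the $q$ intervals, which we take as $K_{i+1}$. By Lemma~\ref{lem:approach}, the right approach gets longer at each step. Hence $R(K_t)$ has order more than $t$, a contradiction.

Thus $n<B^{m+1}$. Since $t\le m$ and $2s<m$, we have $\log B\le2s\log m+1\le m^2$. Therefore $\log n<m^4\le q^{8t}$, that is, $t>\log\log n/(8\log q)$.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

For $j\ge1$, let
\[
\psi_{2j}(n)=(\log n)^{1/j}\qquad\text{and}\qquad\psi_{2j+1}(n)=\Big(\frac{\log n}{\log\log n}\Big)^{1/j}.
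\]
For $k\ge2$ we have $\varphi_k(\psi_k(n))=\Theta(\log n)$. We say that a frame belongs to an ideal if its underlying traced graph does.

\begin{lemma}\label{lem:sandwich}
Let $\PP$ be an ideal and let $k\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $T_k(d)\in\PP$ for all $d$, then $f_\PP(n)=O(\psi_k(n))$.
\item If some frame $F\notin\PP$ satisfies $\nu_F(t)=O(\varphi_k(t))$, then $f_\PP(n)=\Omega(\psi_k(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $d=O(\psi_k(n))$ with $\varphi_k(d)\ge\log n$, and apply Observation~\ref{obs:size} and Proposition~\ref{prop:lip}. For (ii), let $G\in\PP$ have at least $n\ge2$ vertices, and let $t=\lip(G)$. Then $G$ is $t$-bounded and $F$ does not embed in it. Observation~\ref{obs:embed} gives $\log n=O(\varphi_k(t))$, so $t=\Omega(\psi_k(n))$.
\end{proof}

We can now state the general form of our result.

\begin{theorem}\label{th:ideal}
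Let $\PP$ be an ideal. If $\PP$ contains every tower, then $f_\PP(n)=O((\log n)^\varepsilon)$ for every $\varepsilon>0$. Otherwise, let $k\ge1$ be the least integer such that $T_{k+1}(d)\notin\PP$ for some $d$.
\begin{itemize}
\item If $k\ge2$, then $f_\PP(n)=\Theta(\psi_k(n))$.
\item If $k=1$, there is a least $j\ge1$ such that $A_{j+1}(d)\notin\PP$ for some $d$, and $f_\PP(n)=\Theta(n^{1/j})$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:sandwich}(i). The case $k\ge2$ follows from Lemma~\ref{lem:sandwich} with $F=T_{k+1}(d)$, by Proposition~\ref{prop:nu}.

Let $k=1$. Since $\nu_{T_2(d)}(t)=O(\log t)$, Observation~\ref{obs:embed} gives $f_\PP(n)=n^{\Omega(1)}$. On the other hand, if $A_j(d)\in\PP$ for all $d$, then $f_\PP(n)=O(n^{1/j})$ by Observation~\ref{obs:size} and Proposition~\ref{prop:lip}. So $\PP$ misses some chain, the integer $j$ of the statement exists, and $f_\PP(n)=O(n^{1/j})$. By Observation~\ref{obs:embed} and Proposition~\ref{prop:nu} applied to $A_{j+1}(d)$, every $t$-bounded member of $\PP$ has $O(t^j)$ vertices. Hence $f_\PP(n)=\Omega(n^{1/j})$.
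\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:values}]
All the classes in the statement are closed under topological minors. In each case we apply both parts of Lemma~\ref{lem:sandwich} with the same $k$. The estimates on $\nu$ come from Lemma~\ref{lem:rules} and Proposition~\ref{prop:nu}.

(a) Take $k=3$. Each of these classes contains all planar graphs, and so contains every $T_3(d)$ by Lemma~\ref{lem:tw}. Each excludes some $K_{3,m}$ as a minor; for Euler genus $g$ we can take $m=2g+3$, by Euler's formula. So it misses the frame of Lemma~\ref{lem:contains}(a), for which $\nu=O(t\log t)$.

(b) Take $k=h-2$. By Lemma~\ref{lem:tw}, $T_k(d)$ has treewidth at most $h-2$, and hence no $K_h$ minor. By Lemma~\ref{lem:contains}(b), the class misses $T_{k+1}(2)$, for which $\nu=O(\varphi_k(t))$.

(c) Take $k=2j$ with $j=\lfloor h/2\rfloor$. The class contains every $T_{2j}(d)$ by Lemma~\ref{lem:nosub}. As $h\le2j+1$, it misses $U_j(d)$ for large $d$, by Lemma~\ref{lem:contains}(c). We have $\nu_{U_1(d)}=O(t)$, and therefore $\nu_{U_j(d)}=O(t^j)$.

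(d) Take $k=4$. The class contains every $T_4(d)$ by Lemma~\ref{lem:nosub}. It misses the frame of Lemma~\ref{lem:contains}(d), for which $\nu=O(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The class $\C$ misses some graph, so there is an $h\ge5$ such that no graph of $\C$ contains a subdivision of $K_h$. By Theorem~\ref{th:values}(c), $f_\C(n)=\Omega((\log n)^{1/\lfloor h/2\rfloor})$. By the first assertion of Theorem~\ref{th:ideal}, the ideal of $\C$ misses some tower. The rest of that theorem shows that $f_\C$ has one of the forms \eqref{eq:forms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pattern}]
Apply Theorem~\ref{th:ideal} to the ideal of traced graphs avoiding $H$. If $H$ is a pattern of some tower, we are in case (i). Otherwise $g_H(n)=O((\log n)^\varepsilon)$ for every $\varepsilon>0$, and Theorem~\ref{th:der}(i) gives $g_H(n)=O((\log\log n)^2)$. If $H$ is an ordered subgraph of some $H_s$, then every path avoiding $H$ avoids $H_s$, and Theorem~\ref{th:half} puts us in case (ii). If not, then $g_H$ is bounded by Theorem~\ref{th:der}(ii).
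\end{proof}

\begin{remark}
We do not determine the exact order of $g_H$ in case (ii) of Theorem~\ref{th:pattern}. If such an $H$ is not $2$-degenerate, then the graphs of \cite{CDR} avoid it, and $g_H(n)=(\log\log n)^{1+o(1)}$. For the other patterns of that case, our results only place the exponent between $1$ and $2$.
\end{remark}

\end{document}
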